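\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\en}{\mathsf e}
\newcommand{\St}{\mathsf T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Neg}{O(N^{-\infty})}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{A threshold for the mean-field limit of nondilute Ginzburg-Landau vortices}
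\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Serfaty's mean-field theorem for the 2D Ginzburg-Landau heat flow covers $N\lesssim|\log\e|$ vortices, and leaves open whether well-prepared solutions with more vortices follow the formal limit $\partial_tv=-2v\curl v$. We show that the answer is negative in the whole range $|\log\e|\ll N\ll\e^{-1}$. For simple vortices arranged on rays, we locate the transition. If the energy excess is much larger than $N|\log\e|$, the limiting supercurrent does not evolve at all. If it is much smaller, the formal equation holds, for up to $\e^{-o(1)}$ vortices. Convergence to this equation was previously known only for $N\ll|\log\e|\log|\log\e|$.

\section{Introduction}

\subsection{General overview}

We consider the Ginzburg-Landau heat flow
\begin{equation}\label{eq:GL}
\partial_su=\triangle u+\e^{-2}(1-|u|^2)u,\qquad u|_{s=0}=u^\circ,\qquad\text{in $\R^+\times\R^2$},
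\end{equation}
for a complex-valued $u$ with $N=N_\e\gg1$ vortices, as $\e\downarrow0$. We write $L:=|\log\e|$ and denote by $j:=\langle\I u,\nabla u\rangle$ the supercurrent. Vortices move at speed $N/L$, so the macroscopic observable is
\[v_\e^t:=N^{-1}j(\cdot,Lt/N).\]
In the nondilute regime $N\gg L$, its formal limit solves the degenerate equation
\begin{equation}\label{eq:MF}
\partial_tv=-2v\curl v,\qquad v|_{t=0}=v^\circ,\qquad\text{in $\R^+\times\R^2$}.
\end{equation}
The question is whether this limit holds under the well-preparedness condition that suffices for $N\lesssim L$. We prove that it does not. In fact two well-prepared families with the same $N$ and the same $v^\circ$ can have different limits, so that no other closed equation for $v$ can replace~\eqref{eq:MF}.

\subsection{Brief discussion of the mechanism}

The current decays because vortices cross it, each crossing removing $2\pi$ from the phase. Away from the vortices the phase solves the heat equation, and on the time scale $L/N$ it diffuses only over a distance $(L/N)^{1/2}$. If the vortices travel in single file along lines at distance $1/k$ from one another, they therefore act on the whole current when $k^2\gg N/L$, and on a vanishing fraction of it when $k^2\ll N/L$. Arranging them on such lines costs an energy of order $N^2/k^2$. The transition should thus occur at an energy excess of order $NL$. For $N\gg L$ this is invisible at the mean-field scale $N^2$.

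\subsection{Relation to previous works}

The motion of a bounded number of vortices was derived by Lin~\cite{Lin} and by Jerrard and Soner~\cite{JS}. Its coupling with the phase was analyzed formally by Pismen and Rodriguez~\cite{PR} and rigorously by Bethuel, Orlandi, and Smets~\cite{BOS}. A mean-field model was proposed in~\cite{CRS,E}, and was justified by Kurzke and Spirn~\cite{KS} for very slowly growing $N$. Serfaty~\cite{S17} then treated all $1\ll N\lesssim L$, for initial energy excess $o(N^2)$. When $L/N\to\lambda\in(0,\infty)$, her limit is $\partial_tv=\lambda\nabla\Div v-2v\curl v$. The constant in her Gr\"onwall argument grows like $N/L$, and after~\cite[Theorem~2]{S17} she raises the question whether the equation with $\lambda=0$ is the correct limit for $N\gg L$.

Equation~\eqref{eq:MF} was shown to be globally well-posed by Duerinckx and Fischer~\cite[Appendix~A]{D}. Duerinckx and Serfaty~\cite{DS} derived it for $L\ll N\ll L\log L$ under a stronger, quantitative bound on the initial excess. They state the rest of the range $L\ll N\ll\e^{-1}$ as an open question. We know of no later result in that range, positive or negative.

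Non-convergence to a mean-field equation is known for dislocations of both signs~\cite{GMPS}, where it is caused by dipoles. Here all vortices have the same sign. Comparison principles for ordered particles on a line are a familiar tool in dislocation dynamics~\cite{FIM}, and the minimal distance between collinear vortices is known to increase for the limiting ODE~\cite{XBS}. Neither result applies directly to~\eqref{eq:GL}, where the interaction has memory and the mobility of each vortex is only known up to a factor $1+o(1)$.

\subsection{Notions of initial data for~\eqref{eq:GL}}

\begin{defin}\label{def:data}$ $
\begin{enumerate}[(a)]
\item A smooth field $v^\circ:\R^2\to\R^2$ is \emph{admissible} if $\curl v^\circ\ge0$ and $v^\circ=x^\bot/|x|^2$ outside a compact set. As in~\cite{S17,DS}, the modulated energy and its excess are
\[\Ec(u^\circ|v^\circ):=\int_{\R^2}\frac12|\nabla u^\circ-\I Nv^\circ u^\circ|^2+\frac{(1-|u^\circ|^2)^2}{4\e^2},\qquad\Dc:=\Ec(u^\circ|v^\circ)-\pi NL,\]
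and $u^\circ$ is \emph{well-prepared} for $v^\circ$ if $\Dc\le o(N^2)$.
\item Fix a smooth $M:\R^+\to[0,1]$ with $M=0$ on $[0,1]$, $M'>0$ on $(1,2)$, and $M=1$ on $[2,\infty)$. Set
\begin{equation}\label{eq:radial}
v^\circ:=\frac{M(r)}r\,e_\theta,\qquad U(r):=\int\log(r\vee r')\,dM(r').
\end{equation}
Let $N=kn$ with integers $4\le k\le n$. To radii $0<a_1<\ldots<a_n$ we associate the $N$ points $Z(a):=\{e^{2\pi\I l/k}a_i\}_{l,i}$, which lie on $k$ rays, and their modulated Coulomb energy
\[\Wc(a):=-\sum_{b\ne b'\in Z(a)}\log|b-b'|+2N\sum_{b\in Z(a)}U(|b|)-N^2\int U\,dM.\]
Let $a^\circ$ minimize $\Wc$. The \emph{ray data} are
\begin{equation}\label{eq:data}
u^\circ(x):=\prod_{b\in Z(a^\circ)}f\Big(\frac{|x-b|}\e\Big)\frac{x-b}{|x-b|},
\end{equation}
where $f$ is a fixed smooth nondecreasing function with $f(r)=r$ near $0$ and $f=1$ on $[1,\infty)$.
\end{enumerate}
\end{defin}

For $v^\circ$ as in~\eqref{eq:radial}, the solution of~\eqref{eq:MF} is explicit. With $q:=(M|_{[1,2]})^{-1}$, it reads
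\begin{equation}\label{eq:explicit}
v^t=\frac{M^t(r)}r\,e_\theta,\qquad M^t\Big(\sqrt{q(\xi)^2+4\xi t}\Big)=\xi,\qquad0\le\xi\le1,
\end{equation}
where $M^t$ is nondecreasing with values in $[0,1]$. In particular $v^t\ne v^\circ$ for $t>0$.

\subsection{Statement of the main results}

Our first result describes the transition.

\begin{theor}[Transition at excess $N|\log\e|$]\label{th:main}
There is $\delta_0>0$, depending only on $M$ and $f$, with the following property. Let $N=kn$ with $1\ll k\le n$ and $L\ll N\le\e^{-\delta_0}$. Then the ray data have exactly $N$ vortices, all of degree $+1$, and they are well-prepared for~\eqref{eq:radial}, with
\begin{equation}\label{eq:excess}
C^{-1}n^2-CN\log N\le\Dc\le Cn^2.
\end{equation}
The corresponding solutions of~\eqref{eq:GL} behave as follows.
\begin{enumerate}[(i)]
\item \emph{Frozen case (that is, $n^2\gg NL$):}\\
For all $t\ge0$, we have $v_\e^t\to v^\circ$ strongly in $\Ld^2_\loc(\R^2)^2$.
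\item \emph{Mean-field case (that is, $n^2\ll NL$):}\\
If $\log N\ll L\wedge k$, then for all $t\ge0$ we have $v_\e^t\rightharpoonup v^t$ weakly in $\Ld^2_\loc(\R^2)^2$, where $v$ solves~\eqref{eq:MF}.
\end{enumerate}
\end{theor}

The second result is not constructive, but it covers every nondilute vortex number.

\begin{theor}[Failure in the whole nondilute regime]\label{th:all}
Let $L\ll N\ll\e^{-1}$ and $T>0$. There exist an admissible $v^\circ$ and well-prepared data such that $v_\e$ does not converge to the solution of~\eqref{eq:MF} in the sense of distributions on $(0,T)\times\R^2$. The same is true if the time scale $L/N$ in the definition of $v_\e$ is replaced by any other prescribed one.
\end{theor}

\begin{rems}$ $
\begin{enumerate}[(i)]
\item Let $N$ be a power of $4$ with $L\ll N$ and $\log N\ll L$. For $k=\sqrt N$ we have $\Dc\le CN$, and the limit is~\eqref{eq:explicit}. For a power of $2$ with $1\ll k\ll(N/L)^{1/2}$, the limit is $v^\circ$. Hence the initial supercurrent does not determine the limit.
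\item By case~(i), no condition $\Dc\le\Dc_\e$ with $\Dc_\e\gg NL$ can imply convergence to~\eqref{eq:MF} in this range. For instance, $\Dc\le N^{2-\delta}$ is insufficient once $N^{1-\delta}\gg L$.
\item The condition $\log N\ll k$ in case~(ii) is automatic if $N\ge L\log^2L$.
\item Case~(ii) concerns ray data only. We do not prove that $\Dc\le o(NL)$ implies convergence for data without symmetry, and we do not treat the critical case $n^2\simeq NL$.
\end{enumerate}
\end{rems}

\subsection{Roadmap to the proofs}

The proof of Theorem~\ref{th:main} follows the vortices individually and uses maximum principles in place of a Gr\"onwall inequality. Symmetry keeps a simple vortex on its ray unless it collides with another one, so the main task is to exclude collisions and the creation of new vortices. The total energy is of no help here: it is of order $N^2$, while either event costs only $O(L)$.

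Section~\ref{sec:prelim} collects basic identities and the properties of the ray data, which are proven in the appendix. In Section~\ref{sec:reduction} we show that, while the vortices remain separated, the phase is close to a caloric function with staircase boundary values. In Section~\ref{sec:law} we derive a motion law whose error is relative, up to a tiny remainder, so that it determines the sign of the velocity. In Section~\ref{sec:collision} we deduce that vortices essentially never move inwards, and that this keeps them apart. Both theorems are proven in Section~\ref{sec:proofs}. The proof of Theorem~\ref{th:all} is independent of the rest and uses the scalar form of the solutions of~\eqref{eq:MF} found in~\cite{D}.

\subsubsection*{Notation}
We identify $\R^2$ with $\C$ and use polar coordinates $(r,\theta)$. Constants $C,c>0$, and those implicit in $\lesssim$, are independent of $\e,k,n$. All statements are for $\e$ small enough. We write $\Neg$ for a quantity that is $O(N^{-K})$ for every $K$. Error terms are uniform in time and in the vortex considered. We set $B_r:=B(0,r)$, $a\wedge b:=\min\{a,b\}$, and $a\vee b:=\max\{a,b\}$.

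\section{Preliminary results}\label{sec:prelim}

Let $u$ be the bounded solution of~\eqref{eq:GL} with ray data. The maximum principle and parabolic regularity at scale $\e$ give
\begin{equation}\label{eq:Lip}
|u|\le1,\qquad\e|\nabla u|+\e^2|\partial_su|\lesssim1.
\end{equation}
By uniqueness, $u(e^{2\pi\I/k}x)=u(x)$ and $u(\bar x)=\overline{u(x)}$. In particular $u$ is real on both sides of the sector $S:=\{0<\theta<\pi/k\}$. We call the side $\theta=0$ the \emph{axis}. Set
\[W:=\frac{(1-|u|^2)^2}{4\e^2},\qquad\en:=\frac12|\nabla u|^2+W,\qquad\St:=\nabla u\otimes\nabla u-\en\operatorname{Id},\qquad p:=\langle\I u,\partial_su\rangle.\]
We use the standard identities (see e.g.~\cite{JS})
\begin{equation}\label{eq:id}
\Div j=p,\qquad\Div\St=\langle\partial_su,\nabla u\rangle,\qquad\partial_s\en=\Div\Div\St-|\partial_su|^2.
\end{equation}
As $\operatorname{tr}\St=-2W$, the second one yields the Pohozaev inequality on any disc $B$ of radius $r$,
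\begin{equation}\label{eq:Poh}
2\int_BW\le r\int_{\partial B}\en+r\|\partial_su\|_{\Ld^2(B)}\|\nabla u\|_{\Ld^2(B)}.
\end{equation}
The third one shows that $E_r(y,s):=\int e^{-|x-y|/r}\en(x,s)\,dx$ satisfies
\begin{equation}\label{eq:loc}
\partial_sE_r(y,s)+\frac12\int e^{-|x-y|/r}|\partial_su|^2\le r^{-2}E_r(y,s).
\end{equation}
We also need truncated currents. Fix a smooth positive function $\gamma$, constant near $0$, with $\gamma(\varrho)=\varrho^{-2}$ for $\varrho\ge1/2$. Set $J:=\gamma(|u|)j$ and $P:=\gamma(|u|)p$. Where $|u|\ge1/2$, these are the space and time derivatives of the phase. We have
\begin{equation}\label{eq:J}
\begin{aligned}
|J-j|&\lesssim(1-|u|^2)|\nabla u|,&|\curl J|&\lesssim|\nabla u|^2\,\mathbf1_{|u|\le1/2},\\
|P-p|&\lesssim(1-|u|^2)|\partial_su|,&\qquad|\partial_sJ-\nabla P|&\lesssim|\nabla u||\partial_su|\,\mathbf1_{|u|\le1/2}.
\end{aligned}
\end{equation}

Two results are taken from the literature.

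\begin{lem}[Quantization, {\cite[Theorem~1 and Remark~1.1]{BMR}}]\label{lem:BMR}
Let $w:\R^2\to\C$ solve $-\triangle w=(1-|w|^2)w$, with $\int(1-|w|^2)^2<\infty$. Then $|w|\to1$ at infinity and $\int(1-|w|^2)^2=2\pi d^2$, where $d$ is the degree of $w$ at infinity.
\end{lem}

\begin{lem}[Scalar structure, {\cite[Proposition~A.1]{D}}]\label{lem:DF}
For admissible $v^\circ$, equation~\eqref{eq:MF} has a unique global solution such that $v$ and $\curl v$ are locally bounded and $\curl v\ge0$. It is smooth, and $v^t=\kappa^tv^\circ$ with $\kappa^t=\exp(-2\int_0^t\curl v)$.
\end{lem}

The next two lemmas are proven in the appendix. With $x_i:=a_i^k$, the Coulomb force on the point $a_i\in Z(a)$ is
\begin{equation}\label{eq:F}
F_i(a):=\sum_{b\in Z(a)\setminus\{a_i\}}\frac1{a_i-b}=\frac1{a_i}\Big(\frac{k-1}2+k\sum_{l\ne i}\frac{x_i}{x_i-x_l}\Big).
\end{equation}

\begin{lem}[Outward forces imply separation]\label{lem:sep}
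Let $N$ be large. If $\frac1{2N}\le a_1<\ldots<a_n\le2N^2$ and $F_i(a)\ge-2$ for all $i$, then the points of $Z(a)$ are at mutual distance at least $2N^{-5}$.
\end{lem}

\begin{lem}[Properties of the ray data]\label{lem:data}
The function $\Wc$ has a minimizer $a^\circ$, and every minimizer satisfies
\[F_i(a^\circ)=N\frac{M(a_i^\circ)}{a_i^\circ}\ge0,\qquad\frac1N\le(3n^2)^{-1/k}\le a_i^\circ\le2(3n^2)^{1/k}\le2N.\]
Moreover,~\eqref{eq:excess} holds if $1\ll N\le\e^{-\delta_0}$ with $\delta_0$ small enough.
\end{lem}

\section{Reduction to a heat equation for the phase}\label{sec:reduction}

Throughout Sections~\ref{sec:reduction}--\ref{sec:collision}, we consider ray data along a sequence $\e\downarrow0$ with
\begin{equation}\label{eq:standing}
L\le N,\qquad\log N\ll L,\qquad4\le k\le n.
\end{equation}
We set
\[R:=N^{-20},\qquad\sigma:=\exp\big(-(L\log N)^{1/2}\big),\qquad D(s):=\|\partial_su(s)\|_{\Ld^2(B_{N^3})}.\]
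Positive powers of $\e$ and $\sigma$ are $\Neg$, while $|\log\sigma|\ll L$. From~\eqref{eq:excess} and from~\eqref{eq:loc} with $r=N^3$, we get
\begin{equation}\label{eq:poly}
\sup_{s\le1}\int_{B_{N^3}}\en+\int_0^1D^2\le N^3.
\end{equation}
From~\eqref{eq:loc} with $r=1$, we get $E_1(y,s)=o(1)$ for $|y|\ge N^2$ and $s\le1$. By~\eqref{eq:Lip}, it follows that $|u|>3/4$ outside $B_{N^2}$. A time $s\in[0,1]$ is called \emph{good} if $D(s)\le1/\sigma$. The other times have measure at most $N^3\sigma^2$.

By Lemmas~\ref{lem:sep} and~\ref{lem:data}, the initial vortices are $2N^{-5}$-separated, so $\sup_yE_R(y,0)\le(\pi+o(1))L$. Let $s_1\in(0,1]$ be maximal such that
\begin{equation}\label{eq:boot}
\sup_yE_R(y,s)\le\tfrac32\pi L,\qquad\text{for all $s\in[0,s_1]$}.
\end{equation}
We will show in Section~\ref{sec:collision} that $s_1=1$.

\subsection{Vortex trajectories}

At good times $u$ is nearly a critical point at small scales. We exploit this through~\eqref{eq:Poh}, in the spirit of~\cite{BOS,S07}.

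\begin{lem}[Vortices at good times]\label{lem:cores}
There is a constant $A$ such that, at each good time $s\le s_1$, the set $\{|u|\le3/4\}$ is covered by discs $B(b,A\e)$, called cores, with centers at mutual distance at least $R/10$. Each core has degree $\pm1$, and
\begin{equation}\label{eq:lower}
\int_{B(b,\sigma^2)}\en\ge(\pi-o(1))L.
\end{equation}
\end{lem}

\begin{proof}
For $r\le\sigma^2$, the last term in~\eqref{eq:Poh} is $O(\sigma\sqrt L)=o(1)$. Hence, for $|x|\le N^2$ and $r_1<r_2\le\sigma^2$,
\begin{equation}\label{eq:annuli}
\int_{B(x,r_2)\setminus B(x,r_1)}\en\ge\Big(2\int_{B(x,r_1)}W-o(1)\Big)\log\frac{r_2}{r_1}.
\end{equation}
With~\eqref{eq:boot}, this gives $\int_{B(x,\sqrt\e)}W\lesssim1$.

Take any sequence of good times and of points $x$ with $|u(x)|\le3/4$. By~\eqref{eq:Lip} and $\e D\to0$, a subsequence of $u(x+\e\,\cdot)$ converges locally uniformly to some $w$ as in Lemma~\ref{lem:BMR}, with $|w(0)|\le3/4$. Its degree $d$ is nonzero. By~\eqref{eq:annuli}, the energy in $B(x,\sigma^2)$ is at least $(\pi d^2-o(1))L$, and~\eqref{eq:boot} forces $|d|=1$.

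Suppose that two such points $x,x'$ are at distance $\ell$, with $\e\ll\ell\le R/10$. Apply~\eqref{eq:annuli} around each of them up to the radius $\frac\ell2\wedge\sigma^2$. If $2\ell<\sigma^2$, apply it also around $x$ between the radii $2\ell$ and $\sigma^2$, where both points contribute to $\int W$. The energy in $B(x,R/5)$ is then at least $(2\pi-o(1))L$. This contradicts~\eqref{eq:boot}, since $\frac32e^{1/5}<2$. Thus any two points of $\{|u|\le3/4\}$ are at distance either $O(\e)$ or more than $R/10$, and the lemma follows.
\end{proof}

\begin{lem}[Trajectories]\label{lem:traj}
There are continuous functions $0<a_1<\ldots<a_n\le2N^2$ on $(-\infty,s_1]$, equal to $a^\circ$ for $s\le0$, with the following properties.
\begin{enumerate}[(i)]
\item At each good time $s\le s_1$ there are exactly $N$ cores. They have degree $+1$, and one lies within $\sigma^{1/3}$ of each point of $Z(a(s))$.
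\item For $0\le s'\le s\le s_1$,
\[|a_i(s)-a_i(s')|\le CN^{3/2}\int_{s'}^sD+\Neg\le CN^3|s-s'|^{1/2}+\Neg.\]
\item For $|s-s'|\le cR^2$, we have $|a_i(s)-a_i(s')|\le10|s-s'|^{1/2}+\Neg$. On any time interval on which $\sup_yE_R\le(\pi+o(1))L$, the constant $10$ can be replaced by $o(1)$ for $|s-s'|\le R^3$.
\end{enumerate}
\end{lem}

\begin{proof}
We first track the cores by their degrees, and then by their energy.

\step1 Proof of (i) and (ii).

At good times, and at $s=0$, the function $\curl J$ is supported in the cores. On each core it has $\Ld^1$-norm $O(1)$ and integral $2\pi$ times the degree. By~\eqref{eq:J} and~\eqref{eq:poly},
\[\Big|\int\zeta\curl(J(s)-J(s'))\Big|\lesssim N^{3/2}\|\nabla\zeta\|_{\Ld^\infty}\int_{s'}^sD.\]
Choose $\zeta=(R/100-|x-b|)_+$, where $b$ is the center of a core. For two such times with $|s-s'|\le N^{-100}$, we obtain a degree-preserving bijection between the cores, which moves each of them by at most $CN^{3/2}\int_{s'}^sD+C\e$.

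Choose a grid of good times of mesh at most $\sigma$, starting from $0$. Along the grid, a core that starts on the axis stays within $O(\e)$ of it. Otherwise its mirror image would be a second core at distance less than $R/10$. Define $a_i$ at grid times as the abscissa of the $i$th such core, interpolate linearly, and extend by constants. Items~(i) and~(ii) follow, since a polynomial number of errors $\Neg$ still sums to $\Neg$.

\step2 Proof of (iii).

By~(ii), it suffices to consider good times with $\tau:=s-s'\ge\sigma^{1/4}$. Let $\Delta:=|a_i(s)-a_i(s')|$, and assume for now that $\Delta\le R/100$. Let $\Lambda\pi L$ be an upper bound for $E_R$, and let $\sqrt\tau\le r\le R$. By~\eqref{eq:lower} at both times and by~\eqref{eq:loc},
\[e^{-\tau/r^2}-o(1)\le\frac{E_r(a_i(s),s')}{\pi L}\le\Lambda-\big(e^{-\Delta/R}-e^{-\Delta/r}\big)+o(1).\]
For $\Lambda=3/2$ and $r=10\sqrt\tau$, this gives $\Delta\le r$. By continuity, the assumption $\Delta\le R/100$ then holds for all $\tau\le cR^2$. For $\Lambda=1+o(1)$, $\tau\le R^3$, and $r=\beta\sqrt\tau$ with $\beta\ge1$ fixed, it gives $\Delta\le(\beta^{-1}+o(1))\sqrt\tau$.
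\end{proof}

\subsection{Approximation of the phase}

Let $H=H[a]$ be the bounded solution of the heat equation in $S\times(-\infty,s_1]$ with
\begin{equation}\label{eq:H}
H=\#\{i:a_i(s)<r\}\quad\text{on $\theta=0$},\qquad H=0\quad\text{on $\theta=\pi/k$}.
\end{equation}
We have $0\le H\le n$, and $H[a]$ is nonincreasing with respect to the trajectories $a$. If these are constant, then $H=\sum_ih_{a_i}$ with $h_a(x):=1-\frac1\pi\arg(x^k-a^k)$. We compare $H$ with
\[\tilde H(r,\theta,s):=\frac1\pi\int_\theta^{\pi/k}rJ_\theta(r,\theta',s)\,d\theta'.\]
Let $\Xi$ be the extension of $\pi(H-\tilde H)$ to the plane by odd reflections. Let $j_*$ be the extension of $-\pi\nabla H$ that has the same symmetries as $j$.

\begin{lem}[Weak approximation]\label{lem:weak}
For all $s\in[0,s_1]$ and $\zeta\in C^1_c(B_{2N^2})$, we have $|\int\zeta\,\Xi(s)|\le\Neg\|\zeta\|_{C^1}$.
\end{lem}

\begin{proof}
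As $J_r=P=0$ on $\theta=\pi/k$, we have
\[\pi\nabla\tilde H=-J+e_r\int_\theta^{\pi/k}r\curl J\,d\theta',\qquad\pi\partial_s\tilde H=-P+\int_\theta^{\pi/k}r(\partial_sJ-\nabla P)_\theta\,d\theta'.\]
At any time, the two integral terms have $\Ld^1(S)$-norm at most $N^C(1+D)$. At good times they are supported within $O(\e)$ of the cores, and the bound improves to $\e N^C(1+D)$. With~\eqref{eq:J} and~\eqref{eq:poly}, we get
\[\pi\nabla\tilde H=-j+g_1,\qquad\pi\partial_s\tilde H=-p+g_0,\qquad\|(g_0,g_1)\|_{\Ld^1((S\cap B_{N^3})\times(0,s_1))}=\Neg.\]
Since $p=\Div j$, this means that $\pi(\partial_s-\triangle)\tilde H=g_0-\Div g_1$.

On $\theta=\pi/k$ we have $\tilde H=H$. On the axis, at good times, $\tilde H=H$ outside the $2\sigma^{1/3}$-neighborhood of the $a_i$, by Lemma~\ref{lem:traj}(i). At all times, the trace of $\tilde H$ on the axis has $\Ld^2(0,N^3)$-norm at most $N^C$. Hence the boundary values of $\tilde H-H$ are $\Neg$ in $\Ld^1((0,N^3)\times(0,s_1))$. The initial values are $\Neg$ in $\Ld^1(S)$.

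At the cost of a factor $2k$, we may assume that $\zeta$ is odd across both sides of $S$. Then $e^{(s-s')\triangle}\zeta$ vanishes on $\partial S$, and its $C^1$-norm is at most $\|\zeta\|_{C^1}$. Testing the equation for $\tilde H-H$ against this function on $S\times(0,s)$ proves the claim. The region outside $B_{N^3}$ is negligible, by Gaussian decay,~\eqref{eq:Lip}, and $N\ge L$.
\end{proof}

Let $s_2\in(0,s_1]$ be maximal such that
\begin{equation}\label{eq:gap}
\text{the points of $Z(a(s))$ are at mutual distance at least $N^{-5}$ for all $s\le s_2$}.
\end{equation}
We now describe $H$ near a vortex. Fix $i$ and $s\le s_2$. Set $y:=a_i(s)$, $\vartheta:=\arg(x-y)\in[0,\pi]$, and
\[\psi(x,s'):=\pi(i-H(x,s'))-\vartheta(x),\qquad\text{so that}\quad j_*=\nabla\vartheta+\nabla\psi.\]
Consider the half-cylinder $(B(y,N^{-10})\cap\{x_2>0\})\times(s-N^{-20},s]$. By~\eqref{eq:gap} and Lemma~\ref{lem:traj}(ii), it lies in the sector and meets no other trajectory. There $\psi$ is caloric and $O(N)$, and its values on the axis are $\pi(\mathbf1_{x_1<a_i(s')}-\mathbf1_{x_1<y})$. Let $\psi_{\rm s}$ be the convolution of these boundary values, restricted to $s'>s-N^{-20}$, with the caloric Poisson kernel of the half-plane,
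\[\Pi(x,\tau):=\frac{x_2}{4\pi\tau^2}e^{-|x|^2/4\tau}.\]
Then $\psi_{\rm r}:=\psi-\psi_{\rm s}$ vanishes on the axis. By odd reflection, on the half-cylinder of half the size,
\begin{equation}\label{eq:split}
\psi=\psi_{\rm s}+\psi_{\rm r},\qquad|\psi_{\rm s}|\le\pi,\qquad|\nabla^m\psi_{\rm r}|\lesssim N^{1+10m}\quad(m\le3).
\end{equation}

\begin{lem}[Strong approximation]\label{lem:strong}
Fix $K$. Let $0\le s\le s_2$, and let $d(x)$ be the distance from $x$ to $Z(a(s))$. Where $d\ge N^{-K}$, we have $|j_*|\lesssim1/(d\wedge R)$. If $s$ is good, then
\[\int_{B_{N^2+1}\cap\{d\ge N^{-K}\}}|\nabla u-\I uj_*|^2+W\le(1+D(s))\,\Neg.\]
\end{lem}

\begin{proof}
Constants may depend on $K$ in this proof. On any cylinder that avoids the vortices, reflection shows that $j_*$ is the gradient of a caloric function of oscillation $O(N)$. By Lemma~\ref{lem:traj}(ii), the backward parabolic cylinder of radius $(d\wedge1)N^{-4}$ at $(x,s)$ is such a cylinder. Hence $|j_*|\lesssim N^5/(d\wedge1)$ and $|\nabla j_*|\le N^C$. This proves the first claim for $d\ge N^{-11}$. For smaller $d$, use the cylinder of radius $c(d\wedge R)$. It avoids the vortices by Lemma~\ref{lem:traj}(iii), and the oscillation on it is $O(1)$ by~\eqref{eq:split}.

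Now let $s$ be good. On $\Omega:=B_{N^2+2}\cap\{d\ge N^{-K-1}\}$, we have $\varrho:=|u|\ge3/4$, $J=j_*+\nabla\Xi$, and $\|\Xi\|_{H^1(\Omega)}\le N^C$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on the set in the statement, with polynomially bounded derivatives and with support at polynomial distance from $\partial\Omega$. Interpolating with Lemma~\ref{lem:weak} gives $\|\Xi\|_{\Ld^2(\operatorname{supp}\chi)}=\Neg$. Testing $\Div(\varrho^2J)=p$ against $\chi^2\Xi$, we find
\[\int\chi^2\varrho^2|\nabla\Xi|^2=\int(\Div j_*-p)\chi^2\Xi-2\int\varrho^2\chi\,\Xi\,\nabla\chi\cdot\nabla\Xi+\int(1-\varrho^2)j_*\cdot\nabla(\chi^2\Xi)\le(1+D)\,\Neg.\]
The modulus solves $\partial_s\varrho=\triangle\varrho-\varrho|J|^2+\e^{-2}\varrho(1-\varrho^2)$. Testing against $\chi^2(1-\varrho)$ gives
\begin{equation}\label{eq:modulus}
\int\chi^2(|\nabla\varrho|^2+W)\lesssim\int(1-\varrho)\Big(\chi^2|\partial_su|+\chi^2|J|^2+\chi|\nabla\chi||\nabla\varrho|\Big).
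\end{equation}
As $\|1-\varrho\|_{\Ld^2(\Omega)}\le\e N^2$ and $|J|^2\le2|j_*|^2+2|\nabla\Xi|^2$, the right-hand side is at most $(1+D)\,\Neg$. It remains to note that $|\nabla u-\I uj_*|^2=|\nabla\varrho|^2+\varrho^2|\nabla\Xi|^2$.
\end{proof}

We can now improve on~\eqref{eq:boot}: energy does not accumulate near the vortices.

\begin{lem}[Improved energy bound]\label{lem:improve}
For all $s\in[0,s_2]$, we have $\sup_yE_R(y,s)\le(\pi+o(1))L$.
\end{lem}

\begin{proof}
We may assume $|y|\le N^2$. By~\eqref{eq:loc}, $E_R$ grows by at most a factor $e^R$ in a time $R^3$. By~\eqref{eq:poly}, it thus suffices to consider times with $D\le N^{32}$. Set $r:=N^{-40}$. By Lemma~\ref{lem:strong}, the complement of the discs $B(b,r)$ around the cores contributes $O(\log N)$ to $E_R$. So it remains to show that $\int_{B(b,r)}\en\le(\pi+o(1))L$.

Translate $b$ to the origin. The energy in $B_{2r}\setminus B_r$ is $O(1)$ by Lemma~\ref{lem:strong}, and that in $B_{2A\e}$ is $O(1)$ by~\eqref{eq:Lip}. Applying~\eqref{eq:Poh} with a suitable radius in $[r,2r]$ gives $\int_{B_{2r}}W\lesssim1$.

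On $B_{2r}\setminus B_{A\e}$, write $J=\nabla\theta+\nabla\varphi$, where $\varphi$ has mean zero on $B_{2r}\setminus B_r$. By the Poincar\'e inequality on the two end annuli, there is $\tilde\varphi\in H^1_0(B_{2r})$ that is constant on $B_{A\e}$, equals $\varphi$ on $B_r\setminus B_{2A\e}$, and has Dirichlet energy $O(1)$ outside this last set. As $\int\nabla\theta\cdot\nabla\tilde\varphi=0$ and $\Div j=p$,
\[\int\varrho^2\nabla\varphi\cdot\nabla\tilde\varphi=-\int p\tilde\varphi+\int(1-\varrho^2)\nabla\theta\cdot\nabla\tilde\varphi\lesssim(rD+1)\|\nabla\tilde\varphi\|_{\Ld^2}.\]
Hence $\|\nabla\varphi\|_{\Ld^2}\lesssim1$. Next use~\eqref{eq:modulus} with a cut-off that varies only in the two end annuli. Since $\|1-\varrho\|_{\Ld^2(B_{2r})}\lesssim\e$, it gives $\int_{B_r}|\nabla\varrho|^2\lesssim1$. Altogether, $\int_{B_r}\en\le\pi L+C\sqrt L$.
\end{proof}

\section{The motion law}\label{sec:law}

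We fix a vortex $i$ and measure the force acting on it at scale $r$ by
\[G_r(s):=\frac\pi r\Big(i-\frac12-H(a_i(s)+re_2,s)\Big).\]
This quantity is monotone in $H$, which is what the comparison arguments will need. For constant trajectories satisfying~\eqref{eq:gap}, the function $\psi$ is the branch of $\sum_{b\ne a_i}\arg(x-b)$, up to a constant, that vanishes at $a_i$. In that case Taylor's formula gives
\begin{equation}\label{eq:static}
G_r=F_i(a)+O(N^{11}r),\qquad\text{for $r\le N^{-6}$}.
\end{equation}
In general, $G_r$ depends on the past motion, which we measure by
\[\delta_r(s):=\sup_{\tau\ge0}w_r(\tau)|a_i(s)-a_i(s-\tau)|,\qquad w_r(\tau):=(1+\tau/r^2)^{-5/4}.\]

\begin{lem}[Expansion near a vortex]\label{lem:expand}
Fix $K$. Let $N^{-K}\le r\le2R^3$, $s\le s_2$, $y:=a_i(s)$, and $\delta:=\delta_r(s)$. Then $\delta=o(r)$ and $|G_r(s)|\lesssim1/r$. For $s'\in[s-r^2,s]$ and $10\delta\le|x-y|\le2r$,
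\begin{gather}
|j_*(x,s')-\nabla\vartheta(x)-G_r(s)e_2|\lesssim\delta|x-y|^{-2}+N^{21}r,\label{eq:expand}\\
|G_r(s')-G_r(s)|+|G_{r/2}(s)-G_r(s)|\lesssim\delta r^{-2}+N^{21}r.\label{eq:Gvar}
\end{gather}
\end{lem}

\begin{proof}
In the definition of $\delta$, the times $\tau\le R^3$ contribute $o(r)$, by Lemmas~\ref{lem:traj}(iii) and~\ref{lem:improve}. The other times contribute at most $2N^2(r^2/R^3)^{5/4}=o(r)$. The bound on $G_r(s)=\psi(y+re_2,s)/r$ follows from~\eqref{eq:split}.

At time $s-\tau$, the boundary datum of $\psi_{\rm s}$ equals $\pm\pi$ on an interval with endpoint $y$ and of length at most $\delta/w_r(\tau)$, and vanishes elsewhere. Split $\psi_{\rm s}=\psi_{\rm new}+\psi_{\rm old}$ according to whether $\tau\le2r^2$ or not. Integrating $\Pi$ and $\nabla\Pi$ in time gives, for $|x-y|\ge10\delta$,
\[|\psi_{\rm new}|\lesssim\delta|x-y|^{-1},\qquad|\nabla\psi_{\rm new}|\lesssim\delta|x-y|^{-2}.\]
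The remainder $\psi_{\rm old}+\psi_{\rm r}$ vanishes on the axis for $s'\ge s-r^2$. We have $|\nabla^2\Pi|+\tau^{1/2}|\partial_\tau\nabla\Pi|\lesssim\tau^{-5/2}$. Hence, over $|x-y|\le2r$ and $s'\in[s-r^2,s]$, the gradient of the remainder oscillates by at most
\[Cr\int_{r^2}^\infty\frac{\delta}{w_r(\tau)}\tau^{-5/2}d\tau+CN^{21}r\lesssim\delta r^{-2}+N^{21}r.\]
Up to this error, that gradient is therefore a constant vector $\bar Ge_2$. Evaluating $\psi$ at $y+re_2$ and $y+\frac r2e_2$ shows that $G_r(s)$ and $G_{r/2}(s)$ equal $\bar G$ up to the same error. So does $G_r(s')$, because $\vartheta(a_i(s')+re_2)=\frac\pi2+O(\delta/r)$. This proves both estimates for $x_2\ge0$, and~\eqref{eq:expand} extends to $x_2<0$ by symmetry.
\end{proof}

\begin{lem}[Motion over one time step]\label{lem:step}
Fix $K$. Let $N^{-K}\le\ell\le R^3$ and $s\le s_2$. For all $s',s''\in I:=[s-\ell^2,s]\cap\R^+$,
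\[\Big|\frac L2\big(a_i(s'')-a_i(s')\big)-(s''-s')G_\ell(s)\Big|\le o(L)\big(\delta_\ell(s)+\ell^{5/2}\big)+\ell\int_ID^2.\]
\end{lem}

\begin{proof}
Set $y:=a_i(s)$, $G:=G_\ell(s)$, and $\delta:=\delta_\ell(s)+\ell^{5/2}=o(\ell)$. By~\eqref{eq:poly} and Lemma~\ref{lem:traj}(ii), we may assume that $D(s')$ and $D(s'')$ are at most $\ell^{-10}$. Let $\zeta:=(x_1-y)\chi(|x-y|/\ell)$, where $\chi$ is a cut-off with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By~\eqref{eq:id},
\begin{equation}\label{eq:moment}
\int\zeta\en(s'')-\int\zeta\en(s')=\int_{s'}^{s''}\!\!\int\nabla^2\zeta:\St-\int_{s'}^{s''}\!\!\int\zeta|\partial_su|^2.
\end{equation}
The last term is at most $2\ell\int_ID^2$ in absolute value.

Set $j_0:=\nabla\vartheta+Ge_2$. By Lemma~\ref{lem:expand}, on $I$ we have
\begin{equation}\label{eq:j0}
|j_*\otimes j_*-j_0\otimes j_0|\lesssim\delta|x-y|^{-3},\qquad\text{for $10\delta\le|x-y|\le2\ell$}.
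\end{equation}
The tensor $\St_0:=j_0\otimes j_0-\frac12|j_0|^2\operatorname{Id}$ is divergence-free away from $y$. With $\nu$ the outer normal,
\[\int\nabla^2\zeta:\St_0=-\int_{\partial B(y,\ell)}e_1\cdot\St_0\nu=2\pi G.\]
By Lemma~\ref{lem:strong} and~\eqref{eq:j0}, the stress term in~\eqref{eq:moment} is thus $2\pi G(s''-s')+O(\delta)$. The times that are not good contribute $\Neg$.

We turn to $\int\zeta\en(s')$. The disc $B(y,10\delta)$ carries energy at most $(\pi+o(1))L$ by Lemma~\ref{lem:improve}. By~\eqref{eq:lower}, all of it but $o(L)$ lies within $\Neg$ of $a_i(s')$. Outside this disc we use Lemma~\ref{lem:strong} and~\eqref{eq:j0}. This gives
\[\int\zeta\en(s')=\pi L(a_i(s')-y)+\frac12\int_{|x-y|\ge10\delta}\zeta|j_0|^2+o(L)\delta+O(\delta\log N).\]
The same holds at $s''$, and the integral of $\zeta|j_0|^2$ cancels in the difference. As $\log N\ll L$, the claim follows.
\end{proof}

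The dissipation term in Lemma~\ref{lem:step} may be large on a single step, but its sum over all steps is at most $\ell N^3$. We remove it by passing to a much larger scale.

\begin{prop}[Motion law]\label{prop:law}
There is a universal $K_0$ such that the following holds for each fixed $K\ge K_0$. Let $N^{-K}\le\rho\le2N^{-K_0}$ and $0\le s\le s_2$. Then
\begin{align}
\Big|\frac L2\,\frac{a_i(s)-a_i(s-\rho^2)}{\rho^2}-G_\rho(s)\Big|&\le o(1)|G_\rho(s)|+\rho^{1/4},&&\text{if $s\ge\rho^2$},\label{eq:law}\\
|G_\rho(0)-G_\rho(s)|&\le o(1)|G_\rho(s)|+\rho^{1/4},&&\text{if $s\le\rho^2$}.\label{eq:law0}
\end{align}
\end{prop}

\begin{proof}
Choose $\ell\in(\rho^4/2,\rho^4]$ such that $\rho/\ell$ is a power of $2$. For $m\ge0$, set $\tau_m:=m\ell^2$, and let $d_m$ be the oscillation of $a_i$ on $[s-\tau_{m+1},s-\tau_m]$. Write $G:=G_\rho(s)$ and
\[X:=\sum_{m\ge0}w_\rho(\tau_m)d_m,\qquad Y:=\sum_{\tau_m\le R^6}\ell^2w_\rho(\tau_m)\,|G_\ell(s-\tau_m)-G|.\]
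Below, $r$ ranges over the $O(\log N)$ scales $2^h\ell$ in $[\ell,2R^3]$. The exponent in $N^C$ is universal throughout the proof.

\step1 Summation of the memory terms.

Let $I_r$ be the set of all $m\ge0$ if $r\le\rho$, and the set of $m$ with $\tau_m\ge r^2/4$ if $r>\rho$. We claim that
\begin{equation}\label{eq:sum}
\sum_{m\in I_r}\frac{\ell^2}{r^2}w_\rho(\tau_m)\Big(\delta_r(s-\tau_m)+\mathbf1_{r\ge\rho}\,\delta_r(s)\Big)\lesssim X.
\end{equation}
By definition, $\delta_r(s-\tau_m)\le\sum_{l\ge m}w_r(\tau_{l-m})d_l$. For $r\ge\rho$, we also have
\begin{equation}\label{eq:weights}
w_r\le(r/\rho)^{5/2}w_\rho,\qquad\sum_{m\in I_r}\frac{\ell^2}{r^2}w_\rho(\tau_m)\lesssim(\rho/r)^{5/2}.
\end{equation}
This handles the term $\delta_r(s)$. For the other term, it suffices to check that
\[\sum_{m\in I_r,\,m\le l}\frac{\ell^2}{r^2}w_\rho(\tau_m)w_r(\tau_{l-m})\lesssim w_\rho(\tau_l).\]
For $m\ge l/2$, use $w_\rho(\tau_m)\lesssim w_\rho(\tau_l)$ and $\sum_m\ell^2r^{-2}w_r(\tau_m)\lesssim1$. For $m<l/2$, use $w_r(\tau_{l-m})\lesssim w_r(\tau_l)$. If $r\ge\rho$, we then conclude by~\eqref{eq:weights}. If $r<\rho$, this part of the sum is at most $C(\rho^2\wedge\tau_{l+1})r^{-2}w_r(\tau_l)\lesssim w_\rho(\tau_l)$.

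\step2 Variation of the force.

For $\tau_m\le R^6$, let $r_m$ be the smallest scale $r\ge\rho$ with $r^2\ge\tau_m$. We pass from $G_\ell(s-\tau_m)$ to $G_{r_m}(s-\tau_m)$, then to $G_{r_m}(s)$, and then to $G_\rho(s)$. Repeated use of~\eqref{eq:Gvar} gives
\[|G_\ell(s-\tau_m)-G|\lesssim\sum_{r\le r_m}r^{-2}\Big(\delta_r(s-\tau_m)+\mathbf1_{r\ge\rho}\,\delta_r(s)\Big)+N^{21}r_m.\]
Since $r\le r_m$ implies $m\in I_r$, it follows from~\eqref{eq:sum} and~\eqref{eq:weights} that
\begin{equation}\label{eq:Y}
Y\lesssim X\log N+N^C\rho^{5/2}.
\end{equation}

\step3 Conclusion.

By Lemma~\ref{lem:traj}(ii) we have $\sum_md_m\lesssim N^3$. So the terms with $\tau_m>R^6$ contribute at most $N^C\rho^{5/2}$ to $X$. The other terms are bounded by Lemma~\ref{lem:step}, recalling that $a_i$ is constant for negative times. Using~\eqref{eq:sum} with $r=\ell$, we get
\[LX\lesssim\rho^2|G|+Y+o(L)\big(X+\rho^2\ell^{1/2}\big)+\ell N^3+N^C\rho^{5/2}.\]
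By~\eqref{eq:Y} and $\log N\ll L$, we can absorb the terms in $X$, so that
\[LX\lesssim\rho^2|G|+N^C\rho^{5/2}.\]
If $s\ge\rho^2$, summing Lemma~\ref{lem:step} over the steps with $\tau_m<\rho^2$ yields
\[\Big|\frac L2\big(a_i(s)-a_i(s-\rho^2)\big)-\rho^2G\Big|\lesssim Y+o(L)X+N^C\rho^{5/2}\le o(1)\rho^2|G|+N^C\rho^{5/2}.\]
This is~\eqref{eq:law} when $K_0$ is large enough. If $s\le\rho^2$, then~\eqref{eq:law0} follows from~\eqref{eq:Gvar} and $\delta_\rho(s)\le X$.
\end{proof}

\section{Absence of collisions}\label{sec:collision}

All forces initially point outwards. We show that this persists, by comparing $H$ with a dilated copy of its own past. Only the signs in Proposition~\ref{prop:law} are used.

\begin{lem}[No inward motion]\label{lem:monotone}
For all $i$ and $s'\le s\le s_2$, we have $\log a_i(s')-\log a_i(s)\le\Neg$.
\end{lem}

\begin{proof}
Fix a large $K\ge K_0$, and set $\rho:=N^{-K}$ and $\eta:=\rho^{1/5}$. We claim that, for $0\le s\le s_2$,
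\begin{equation}\label{eq:claim}
\log a_l(s')-\log a_l(s)<\eta(1+s),\qquad\text{for all $l$ and all $s'\le s$}.
\end{equation}
Otherwise, let $s$ be the first time at which equality occurs, say for the vortex $i$ and some $s'\in[0,s]$. Set $\beta:=e^{\eta(1+s)}\in(1,2)$, so that $a_i(s')=\beta a_i(s)$. By Lemma~\ref{lem:traj}(ii), we have $s-s'\ge\eta^2N^{-C}>\rho^2$.

By the choice of $s$, we have $\log a_i(s-\rho^2)-\log a_i(s)\ge\eta\rho^2$. As $a_i\ge N^{-6}$, the law~\eqref{eq:law} implies
\[G_\rho(s)\le-N^{-6}\eta.\]
On the other hand, the maximum of $a_i$ on $(-\infty,s]$ is attained at $s'$. This yields
\[G_{\beta\rho}(s')\ge-C\rho^{1/4}.\]
Indeed, if $s'\ge(\beta\rho)^2$, this follows from~\eqref{eq:law}. Otherwise it follows from~\eqref{eq:law0},~\eqref{eq:static}, and $F_i(a^\circ)\ge0$.

Now consider the caloric function $H'(x,\tau):=H(\beta x,\tau')$ for $\tau\le s$, where $\tau':=s'+\beta^2(\tau-s)\le\tau$. Its boundary values jump at the points $a_l(\tau')/\beta$. By the choice of $s$, these are at most $a_l(\tau)$. Hence $H'\ge H$. Evaluating at $(a_i(s)+\rho e_2,s)$ gives
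\[G_\rho(s)\ge\beta G_{\beta\rho}(s').\]
The last three displays are incompatible for $K$ large. This proves~\eqref{eq:claim}, and $K$ is arbitrary.
\end{proof}

\begin{prop}[Persistence of the vortex description]\label{prop:global}
Under~\eqref{eq:standing}, we have $s_2=s_1=1$.
\end{prop}

\begin{proof}
Let $\rho:=N^{-K_0}$ and $0\le s\le s_2$. Lemma~\ref{lem:monotone} and Proposition~\ref{prop:law} give $G_\rho(s)\ge-1$ for every vortex, where for $s\le\rho^2$ we again use $F_i(a^\circ)\ge0$. Lemma~\ref{lem:monotone} also gives $a_l(s')\le\beta a_l(s)$ for all $s'\le s$, with $\beta=1+\Neg$. By comparison, $H(\cdot,s)\ge\sum_lh_{\beta a_l(s)}$. With~\eqref{eq:static}, this yields
\[-1\le G_\rho(s)\le F_i(a(s))+1,\qquad\text{for all $i$}.\]
Moreover, $a_1(s)\ge\frac1{2N}$. Lemma~\ref{lem:sep} then improves~\eqref{eq:gap} by a factor $2$, so that $s_2=s_1$. Finally, Lemma~\ref{lem:improve} and~\eqref{eq:loc} show that~\eqref{eq:boot} extends beyond $s_1$ unless $s_1=1$.
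\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The transition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bound~\eqref{eq:excess} is part of Lemma~\ref{lem:data}. As $k\gg1$ and $N\gg L$, it gives $\Ec(u^\circ|v^\circ)=o(N^2)$, and hence $v_\e^0\to v^\circ$ in $\Ld^2_\loc$. Fix $T>0$. From now on $s=Lt/N$ with $0\le t\le T$, so $s=o(1)$. By~\eqref{eq:loc},
\begin{equation}\label{eq:norm}
\int e^{-|x|}|v_\e^t|^2\le\frac2{N^2}E_1(0,s)\le\int e^{-|x|}|v^\circ|^2+o(1).
\end{equation}
By symmetry and $k\gg1$, every weak limit point of $v_\e^t$ has the form $\bar M(r)r^{-1}e_\theta$. By~\eqref{eq:J}, the function $\bar M$ is the corresponding distributional limit of $n^{-1}\tilde H(\cdot,0,s)$ on $(0,\infty)$. It remains to identify it.

\step1 Proof of (i).

Consider the following property of $(\e,k,n)$ and of the ray data: there are continuous trajectories $a$ on $(-\infty,1]$, equal to $a^\circ$ for negative times, such that
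\begin{equation}\label{eq:P}
\Big|\int_S\zeta(\tilde H-H[a])(s)\Big|\le N^{-3}\|\zeta\|_{C^1},\qquad\text{for all $s\in[0,1]$ and $\zeta\in C^1_c(S\cap B_{N^2})$}.
\end{equation}
By Lemma~\ref{lem:weak} and Proposition~\ref{prop:global}, it eventually holds along every sequence satisfying~\eqref{eq:standing}. Hence there is $\delta_0>0$ such that it holds whenever $\e\le\delta_0$, $L\le N\le\e^{-\delta_0}$, and $4\le k\le n$. Otherwise, counterexamples for $\delta_0\downarrow0$ would form such a sequence.

Fix $\eta\in(0,1)$ and $\phi\in C_c^\infty(0,\infty)$, and consider points with $r\in\operatorname{supp}\phi$ and $\eta\le k\theta\le2\eta$. The boundary values of $H-H(\cdot,0)$ are bounded by $n$, and they vanish except on the axis at positive times. Since $k^2s\le TNL/n^2\to0$, at these points we have
\[|H(x,s)-H(x,0)|\lesssim n\exp\Big(-\frac{c\eta^2}{k^2s}\Big)=o(n).\]
Next, by~\eqref{eq:norm} and symmetry, $\int|J|^2\lesssim N^2/k$ on bounded subsets of $S$. For the same $\theta$, and also at time $0$, the Cauchy-Schwarz inequality gives
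\[\int|\phi(r)|\,|\tilde H(r,0,s)-\tilde H(r,\theta,s)|\,dr\lesssim(\eta/k)^{1/2}(N^2/k)^{1/2}=\sqrt\eta\,n.\]
We average smoothly over $k\theta\in[\eta,2\eta]$, and apply~\eqref{eq:P} at the times $s$ and $0$ with a test function of $C^1$-norm $O(k^2/\eta^2)$. This yields
\[\frac1n\Big|\int\phi(r)\big(\tilde H(r,0,s)-\tilde H(r,0,0)\big)dr\Big|\lesssim\sqrt\eta+o(1).\]
Thus $\bar M=M$, that is, $v_\e^t\rightharpoonup v^\circ$. The convergence is strong by~\eqref{eq:norm}.

\step2 Force on a regular column.

We turn to~(ii), where~\eqref{eq:standing} holds. Set $\rho:=N^{-K_0}$ and $V:=N/L$. Let $c_1<\ldots<c_n$ be trajectories with values in a fixed compact subset of $(0,\infty)$, with $c_{l+1}-c_l\gtrsim1/n$ and $|\dot c_l|\lesssim V$. Denote by $G_\rho[c]$ the force on the $i$th point computed from $H[c]$. We claim that
\begin{equation}\label{eq:barrier}
G_\rho[c](s)=N\frac{i/n}{c_i(s)}+o(N).
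\end{equation}
First, by~\eqref{eq:F} and $k\gg\log N$,
\[|c_iF_i(c)-ki|\le k+\sum_{l\ne i}\frac k{e^{k|\log(c_i/c_l)|}-1}\lesssim k+n\log n=o(N).\]
In view of~\eqref{eq:static}, it remains to compare $H[c](x,s)$ with $\sum_lh_{c_l(s)}(x)$ at $x:=c_i(s)+\rho e_2$.

Start a Brownian motion with generator $\triangle$ at $x$, and let $z$ and $\tau$ be its exit point and exit time from $S$. The difference of the two functions is the expectation of $H[c](z,s-\tau)-H[c](z,s)$, which vanishes unless $z$ is on the axis. There, the law of $(z,\tau)$ has density at most $\Pi(x-z,\tau)$, and
\[\int_0^\infty e^{-|z-c_i(s)|^2/4\tau}\big|H[c](z,s-\tau)-H[c](z,s)\big|\,dz\le\int_{s-\tau}^s\sum_l|\dot c_l(s')|\,e^{-|c_l(s')-c_i(s)|^2/4\tau}ds'\lesssim V\tau(1+n\sqrt\tau).\]
The event $\tau\le k^{-2}$ therefore contributes at most
\[C\rho V\int_0^{k^{-2}}e^{-\rho^2/4\tau}(1+n\sqrt\tau)\frac{d\tau}\tau\lesssim\rho V\Big(\log N+\frac nk\Big).\]
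For $\tau\ge k^{-2}$, the difference of the boundary values is at most $C(1+nV\tau)\le C(k^2+nV)\tau$. The mean exit time from the point $(r,\theta)$ is
\[\frac{r^2\sin\theta\,\sin(\pi/k-\theta)}{2\cos(\pi/k)},\]
which is $O(\rho/k)$ at $x$. So this event contributes $O(\rho(k+nV/k))$. Altogether,
\[|G_\rho[c](s)-F_i(c(s))|\lesssim V\log N+\frac{nV}k+k=N\Big(\frac{\log N}L+\frac{n^2}{NL}+\frac1n\Big)=o(N),\]
and~\eqref{eq:barrier} follows.

\step3 Proof of (ii).

The empirical measure of the $a_i^\circ$ converges to $dM$. By Lemma~\ref{lem:data} and $k\gg\log N$, these radii lie in $[1-o(1),2+o(1)]$. Hence $\max_i|a_i^\circ-q(i/n)|\to0$.

Fix $\eta>0$ with $\eta(1+T)\le1/4$. Choose a smooth $Q$ on $[0,1]$ with $Q'>0$ and $|Q-q^2|\le\eta/2$, and set
\[c_i^\pm(s):=\Big(Q(i/n)\pm\eta+(4i/n\pm\eta)V(s\vee0)\Big)^{1/2}.\]
Step~2 applies to these trajectories for $Vs\le T$. By Lemma~\ref{lem:traj}(ii), we have $c_l^-<a_l<c_l^+$ for all $l$ and $s\le\rho^2$. Suppose that these inequalities first fail at a time $s\le T/V$, say with $a_i(s)=c_i^+(s)$. Then $H[a]\ge H[c^+]$ up to that time, so that $G_\rho(s)\le G_\rho[c^+](s)$. By~\eqref{eq:law} and~\eqref{eq:barrier},
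\[N\frac{i/n+\eta/4}{c_i^+(s)}-o(N)\le\frac L2\,\frac{c_i^+(s)-c_i^+(s-\rho^2)}{\rho^2}\le\frac L2\,\frac{a_i(s)-a_i(s-\rho^2)}{\rho^2}\le N\frac{i/n}{c_i^+(s)}+o(N),\]
a contradiction. Contact with $c^-$ is excluded in the same way. Since $\eta$ is arbitrary,
\[\sup_{t\le T}\max_i\big|a_i(Lt/N)^2-q(i/n)^2-4ti/n\big|\longrightarrow0.\]
Finally, Step~1 of the proof of Lemma~\ref{lem:traj} shows that at all times $\curl J$ differs from $2\pi\sum_{b\in Z(a(s))}\delta_b$ by $\Neg$ when tested against a fixed Lipschitz function. Hence $\bar M$ is the function $M^t$ of~\eqref{eq:explicit}.
\end{proof}

\subsection{Failure in the whole nondilute regime}

A mean-field theorem for all well-prepared data would force the solution map of~\eqref{eq:MF} to be continuous under $\Ld^2$-convergence of the data. We show that it is not. The obstruction is akin to the memory effects produced by oscillating damping coefficients~\cite{T}.

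\begin{proof}[Proof of Theorem~\ref{th:all}]
We construct the discontinuity first, and then transfer it to~\eqref{eq:GL}.

\step1 Discontinuity of the solution map.

Let $v^\circ$ be as in~\eqref{eq:radial}, with solution $v$. For integers $m\ge1$, set
\[v_m^\circ:=v^\circ-\frac1mM'(r)\sin(m\theta)\,e_r,\qquad\text{so that}\quad\curl v_m^\circ=\frac{M'(r)}r(1+\cos m\theta)\ge0.\]
These fields are admissible, and $\|v_m^\circ-v^\circ\|_{\Ld^2}\to0$. By Lemma~\ref{lem:DF}, the solution with data $v_1^\circ$ is $\kappa v_1^\circ$, where $\kappa(r,\theta,t)>0$ is smooth and solves
\begin{equation}\label{eq:kappa}
\partial_t\log\kappa=-\frac2r\Big(\partial_r(\kappa M)+\partial_\theta(\kappa M'\sin\theta)\Big),\qquad\kappa|_{t=0}=1.
\end{equation}
A direct substitution shows that the solution with data $v_m^\circ$ is $v_m=\kappa(r,m\theta,t)v_m^\circ$. Hence $v_m\rightharpoonup\bar\kappa v^\circ$, where a bar denotes the average in $\theta$.

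Suppose that $\bar\kappa v^\circ=v$ on $(0,T)\times\R^2$. Then, for $r>1$, equation~\eqref{eq:MF} and the average of~\eqref{eq:kappa} give
\[\partial_t\log\bar\kappa=-\frac2r\partial_r(\bar\kappa M)=\partial_t\overline{\log\kappa}.\]
This is the equality case of Jensen's inequality, so $\kappa$ is independent of $\theta$. That contradicts $\partial_t\kappa|_{t=0}=-2\curl v_1^\circ$. We may thus fix a test field $\Phi$ on $(0,T)\times\R^2$ with $\iint\Phi\cdot(v_m-v)\to1$.

\step2 Existence of well-prepared data.

We recall the standard construction. Write $v_m^\circ=\nabla^\bot\log*\,\mu+\nabla\varphi$, where $\mu:=\frac1{2\pi}\curl v_m^\circ$ is a bounded probability density with compact support. Choose $N$ points $b$ in a fixed compact set, at mutual distance at least $cN^{-1/2}\gg\e$, whose empirical measure converges to $\mu$. Let $u^\circ_{\e,m}$ be $e^{\I N\varphi}$ times the product~\eqref{eq:data} over these points.

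Smear the points uniformly over discs of radius $\e$, and let $h$ be the logarithmic potential of the resulting measure minus $N\mu$. Then $\Ec(u_{\e,m}^\circ|v_m^\circ)\lesssim\int|\nabla h|^2+N$. The self-interactions contribute $O(NL)$ to this integral. The remaining terms sum to $o(N^2)$, by weak convergence and separation. So $\Ec(u^\circ_{\e,m}|v_m^\circ)=o(N^2)$ for fixed $m$.

\step3 Conclusion.

If for some $m$ the rescaled currents $v_{\e,m}$ issued from $u^\circ_{\e,m}$ do not converge to $v_m$, we are done. Otherwise, choose $m=m(\e)\uparrow\infty$ so slowly that $\Ec(u^\circ_{\e,m}|v_m^\circ)=o(N^2)$ and $\iint\Phi\cdot(v_{\e,m}-v_m)\to0$. Since
\[\Ec(u^\circ_{\e,m}|v^\circ)\le2\Ec(u^\circ_{\e,m}|v_m^\circ)+N^2\|v_m^\circ-v^\circ\|_{\Ld^2}^2=o(N^2),\]
these data are well-prepared for $v^\circ$, while $\iint\Phi\cdot(v_{\e,m}-v)\to1$. The time scale played no role in the argument.
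\end{proof}

\appendix
\section{Appendix: Properties of the ray data}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Summing~\eqref{eq:F} over $i\le m$, with $m<n$, gives
\[-4nN^2\le\sum_{i\le m}a_iF_i(a)=m\frac{k-1}2+k\binom m2-k\sum_{i\le m<l}\frac{x_i}{x_l-x_i}\le N^2-\frac{kx_m}{x_{m+1}-x_m}.\]
Thus $(a_{m+1}/a_m)^k\ge1+k/(5N^3)$. It follows that $\log(a_{m+1}/a_m)\ge1/(6N^3)$, and hence $a_{m+1}-a_m\ge N^{-4}/12$. Points on different rays are at distance at least $ca_1/k\ge cN^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
We locate the minimizer, and then bound the energy from both sides.

\step1 The minimizer.

We have $U(r)\ge\log(1+r)-C$ and $|b-b'|\le(1+|b|)(1+|b'|)$. So $\Wc$ tends to $+\infty$ as $a_n\to\infty$ or as two points of $Z(a)$ merge, and a minimizer exists. The equation $\partial_{a_i}\Wc=0$ reads $a_iF_i=NM(a_i)$, that is,
\[\frac{k-1}{2k}+\sum_{l\ne i}\frac{x_i}{x_i-x_l}=nM(a_i).\]
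Multiplying by $x_i^{-1}$ or by $x_i$, and summing over $i$, we obtain
\[\frac{k-1}{2k}\sum_i\frac1{x_i}=n\sum_i\frac{M(a_i)}{x_i}\le n^2,\qquad\frac{k+1}{2k}\sum_ix_i=n\sum_i(1-M(a_i))x_i\le2^kn^2.\]
The bounds on $a^\circ$ follow. By Lemma~\ref{lem:sep}, the points of $Z(a^\circ)$ are $2N^{-5}$-separated.

\step2 Upper bound on the excess.

Set $h:=\sum_b\log|x-b|-NU(|x|)$. Outside the discs $B(b,\e)$, we have $|\nabla u^\circ-\I Nv^\circ u^\circ|=|\nabla h|$. Each disc contributes $O(1)$ to $\Ec$. An integration by parts, with errors $O(\e^{1/2}N^C)$, gives $\Dc=\pi\Wc(a^\circ)+O(N)$ for $\delta_0$ small enough.

To bound $\Wc(a^\circ)$, take independent random radii $a_i$ with laws $\nu_i:=n\,dM|_{[q((i-1)/n),\,q(i/n)]}$. Let $g(\tau):=-\log(1-e^{-\tau})$, which is nonnegative and integrable on $\R^+$. In the first sum of $\Wc$, each ordered pair $i\ne l$ contributes
\[-k\log|a_i^k-a_l^k|=-k^2\log(a_i\vee a_l)+k\,g\big(k|\log(a_i/a_l)|\big).\]
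Each $i$ contributes $-k\log(ka_i^{k-1})\le-k^2\log a_i+k$. The other two terms of $\Wc$ have total expectation $N^2\int U\,dM=k^2\sum_{i,l}\iint\log(r\vee r')\,d\nu_id\nu_l$. Therefore
\[\Wc(a^\circ)\le k^2\sum_i\iint\big(\log(r\vee r')-\log r\big)\,d\nu_id\nu_i+kn^2\iint g\big(k|\log(r/r')|\big)\,dM\,dM+N\lesssim k^2+n^2+N\lesssim n^2.\]

\step3 Lower bound on the excess.

Computing the flux of $\nabla h$ through circles shows that each annulus $B(b,N^{-6})\setminus B(b,\e)$ contributes at least $\pi L-C\log N-CLN^{-11}$ to $\Ec$. In fact the last term can be dropped, since the flux through the circle of radius $r$ is $2\pi+O(Nr^2)$. The region $\{5/4\le|x|\le7/4\}$ contains $ck^2$ disjoint discs of radius $c/k$ that avoid these annuli and the rays. On each of them $-\triangle h\gtrsim N$, so the same flux argument gives $\int|\nabla h|^2\gtrsim N^2k^{-4}$. Summing, we find $\Dc\ge cn^2-CN\log N$.
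\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS}
F.~Bethuel, G.~Orlandi, and D.~Smets.
Collisions and phase-vortex interactions in dissipative Ginzburg-Landau dynamics.
\emph{Duke Math. J.}, 130:523--614, 2005.

\bibitem{BMR}
H.~Brezis, F.~Merle, and T.~Rivi\`ere.
Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$.
\emph{Arch. Rational Mech. Anal.}, 126:35--58, 1994.

\bibitem{CRS}
S.~J. Chapman, J.~Rubinstein, and M.~Schatzman.
A mean-field model of superconducting vortices.
\emph{European J. Appl. Math.}, 7:97--111, 1996.

\bibitem{D}
M.~Duerinckx.
Well-posedness for mean-field evolutions arising in superconductivity. With an appendix jointly written with J.~Fischer.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1267--1319, 2018.

\bibitem{DS}
M.~Duerinckx and S.~Serfaty.
Mean-field dynamics for Ginzburg-Landau vortices with pinning and forcing.
\emph{Ann. PDE}, 4, 2018. arXiv:1702.01919.

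\bibitem{E}
W.~E.
Dynamics of vortex liquids in Ginzburg-Landau theories with applications to superconductivity.
\emph{Phys. Rev. B}, 50:1126--1135, 1994.

\bibitem{FIM}
N.~Forcadel, C.~Imbert, and R.~Monneau.
Homogenization of some particle systems with two-body interactions and of the dislocation dynamics.
\emph{Discrete Contin. Dyn. Syst.}, 23:785--826, 2009.

\bibitem{GMPS}
A.~Garroni, P.~van Meurs, M.~A. Peletier, and L.~Scardia.
Convergence and non-convergence of many-particle evolutions with multiple signs.
\emph{Arch. Ration. Mech. Anal.}, 235:3--49, 2020.

\bibitem{JS}
R.~L. Jerrard and H.~M. Soner.
Dynamics of Ginzburg-Landau vortices.
\emph{Arch. Rational Mech. Anal.}, 142:99--125, 1998.

\bibitem{KS}
M.~Kurzke and D.~Spirn.
Vortex liquids and the Ginzburg-Landau equation.
\emph{Forum Math. Sigma}, 2:e11, 2014.

\bibitem{Lin}
F.-H. Lin.
Some dynamical properties of Ginzburg-Landau vortices.
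\emph{Comm. Pure Appl. Math.}, 49:323--359, 1996.

\bibitem{PR}
L.~M. Pismen and J.~D. Rodriguez.
Mobility of singularities in the dissipative Ginzburg-Landau equation.
\emph{Phys. Rev. A}, 42:2471--2474, 1990.

\bibitem{S07}
S.~Serfaty.
Vortex collisions and energy-dissipation rates in the Ginzburg-Landau heat flow. Part~I.
\emph{J. Eur. Math. Soc.}, 9:177--217, 2007.

\bibitem{S17}
S.~Serfaty.
Mean field limits of the Gross-Pitaevskii and parabolic Ginzburg-Landau equations.
\emph{J. Amer. Math. Soc.}, 30:713--768, 2017.

\bibitem{T}
L.~Tartar.
Nonlocal effects induced by homogenization.
In \emph{Partial Differential Equations and the Calculus of Variations, Vol.~II}, pages 925--938. Birkh\"auser, 1989.

\bibitem{XBS}
Z.~Xu, W.~Bao, and S.~Shi.
Quantized vortex dynamics and interaction patterns in superconductivity based on the reduced dynamical law.
arXiv:1701.01030.

\end{thebibliography}

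\end{document}
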